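\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\MCSP}[1]{\mbox{\textsc{Max CSP}$(#1)$}}
\newcommand{\NP}{\textbf{NP}}
\newcommand{\PO}{\textbf{PO}}
\newcommand{\APX}{\textbf{APX}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Opt}{\operatorname{Opt}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vx}{\mathbf{x}}

\title{A short proof of the approximability dichotomy for\\
\textsc{Max CSP} with fixed-value constraints}
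\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of \textsc{Max CSP} is a list of constraints on variables that
range over a finite domain, and the task is to satisfy as many of them as
possible. Deineko, Jonsson, Klasson and Krokhin classified the finite
constraint languages that contain all constraints $x=d$. The problem is
solvable exactly in polynomial time if the language is supermodular on some
linear order of the domain, and otherwise it is \APX-complete, even with
boundedly many occurrences of each variable. In this paper, we give a short,
self-contained and computer-free proof of the whole theorem. A small graph,
read directly from the tables of the predicates, either contains a path that
encodes \textsc{Max Cut}, or yields an explicit function on the domain, and
sorting by this function gives the required order. The proof also shows that
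21 occurrences per variable suffice for hardness, whatever the domain and the
language.
\end{abstract}

\section{Introduction and Related Work}

\subsection{Background}

Maximum constraint satisfaction is a common setting for \textsc{Max Cut},
\textsc{Max $k$-Sat} and many other optimization problems. Each of them arises
by fixing the predicates that may appear in constraints, and one would like to
tell from these predicates how well the problem can be approximated.

Throughout, $D$ is a finite set with $|D|\ge 2$. A \emph{predicate} of arity
$m$ is a function $f:D^m\to\{0,1\}$, whose values are treated as integers, and
$\F$ is a finite set of predicates. We write $[P]$ for $1$ if the statement $P$
holds and $0$ if it does not. The set $\C_D$ consists of the unary predicates
$[x=d]$ with $d\in D$; these give the \emph{fixed-value constraints} $x=d$.

\begin{definition}[\textsc{Max CSP}]
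An instance $\I$ of $\MCSP{\F}$ is a finite set of variables together with a
list of \emph{constraints} $f_i(\vx_i)$, where $f_i\in\F$ and $\vx_i$ is a
tuple of variables. The list may contain repetitions. We seek an assignment
$\varphi$ of elements of $D$ to the variables that maximizes
$\val(\varphi)=\sum_i f_i(\varphi(\vx_i))$, and we call the maximum $\Opt(\I)$.
In the \emph{weighted} problem, the $i$th term is multiplied by a positive
integer $\varrho_i$ given in the input. By $\MCSP{\F}-k$ we mean the unweighted
problem on instances in which no variable occurs more than $k$ times, counting
all repetitions.
\end{definition}

The approximability of $\MCSP{\F}$ was determined for $|D|=2$
in~\cite{Creignou,CKS} and for $|D|=3$ in~\cite{JKK}. Cohen, Cooper, Jeavons
and Krokhin~\cite{CCJK} identified supermodularity as a source of tractable
cases. Deineko, Jonsson, Klasson and Krokhin~\cite{DJKK} then classified the
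problems $\MCSP{\F\cup\C_D}$ over every finite domain. Their proof uses a
structure theory of permuted Monge matrices to reduce to at most three binary
predicates on at most four elements. It finishes with the classifications for
smaller domains, a computer search, and about sixty gadgets.

Later work gave computer-free proofs of \NP-hardness. Kolmogorov and
\v{Z}ivn\'y~\cite{KZfin,KZ}, following Takhanov~\cite{Takhanov}, define a graph
on ordered pairs of domain elements from all the binary functions that a
language can express. For finite-valued languages containing all unary
functions, they obtain either \NP-hardness or a tournament on $D$ that gives a
so-called STP multimorphism. The tournament may have cycles, and a further
argument, which reverses arcs of directed triangles, turns it into a linear
order; see~\cite[Section~4]{Kolmogorov} and~\cite[Appendix~A]{KTZ}. As noted
in~\cite{KZ}, that classification does not imply the approximability and
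bounded-occurrence statements of~\cite{DJKK}. Jonsson, Kuivinen and
Thapper~\cite{JKT} adapt the graph to $\{0,1\}$-valued functions and analyse it
through a list of closure properties of its edge set. Their work and that of
Kolmogorov and \v{Z}ivn\'y are the closest to ours. The distinction between
polynomial time and \NP-hardness has since been settled for all finite-valued
languages~\cite{TZ}, and for those containing all unary functions it has been
refined to tight running times on instances of bounded treewidth~\cite{GMOPRZ}.

\subsection{Results}

We prove the theorem of~\cite{DJKK} in full. If $\F$ is supermodular on some
linear order of $D$, then weighted $\MCSP{\F\cup\C_D}$ is solvable exactly in
polynomial time. Otherwise $\MCSP{\F\cup\C_D}-21$ is \APX-complete. The bound
on occurrences in~\cite{DJKK} is an unspecified constant that may depend on
$\F$. Besides standard facts about reductions, we use only two outside results:
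linear programs can be solved in polynomial time, and \textsc{Max Cut} is
\APX-complete on graphs of maximum degree three.

Two things make the proof short. The main one is that the linear order is given
by a formula: we sort $D$ by the sum~\eqref{eq:phi} below. This replaces the
Monge theory and the case analysis of~\cite{DJKK}, and we never have to prove
that an orientation is transitive or to remove cycles from it. The other is
that our graph is read from the tables of $\F$ alone. We need no closure under
expressibility, no closure properties of the edge set, and no multimorphisms.
A path in the graph is itself the gadget for \textsc{Max Cut}, so the bound on
occurrences comes from a direct count.

Several ingredients are borrowed. Using a graph on ordered pairs, and orienting
the pairs one component at a time, comes from~\cite{KZfin,KZ}; see
also~\cite{JKT}. Sorting by the difference of two rows or columns is a
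classical step in recognizing permuted Monge matrices~\cite{BKR}, used also
in~\cite{DJKK}, and Schlesinger~\cite{Schlesinger} studied the search for
orders that make a given instance submodular. Enforcing lists by repeated unary
constraints is done as in~\cite{DJKK}. The results of
Section~\ref{sec:supermod} are known, and we include their proofs for
completeness. We have not seen elsewhere the step of adding up \emph{all} the
oriented differences to get the order at once.

Section~\ref{sec:approx} fixes the terminology for approximation, and
Section~\ref{sec:red} defines the graph and gives the reduction.
Section~\ref{sec:supermod} treats supermodularity and the algorithm.
Section~\ref{sec:main} constructs the order and proves the theorem.
Section~\ref{sec:app} applies the construction to recognizing the tractable
cases.

\section{Basics of approximability}\label{sec:approx}

We follow~\cite{Ausiello,CKS}. For $r\ge1$, a solution of a maximization
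problem is \emph{$r$-approximate} if the optimum is at most $r$ times its
value. An \NP{} optimization problem is in \PO{} if optimal solutions can be
found in polynomial time, and in \APX{} if $r$-approximate solutions can be
found in polynomial time for some constant $r$.

To give an \emph{$AP$-reduction} from $\Pi_1$ to $\Pi_2$, it suffices to give
two polynomial-time maps and a constant $\alpha$, as follows. The first map
turns an instance of $\Pi_1$ into an instance of $\Pi_2$. The second turns any
$r$-approximate solution of the latter into a $(1+\alpha(r-1))$-approximate
solution of the former. A problem is \emph{\APX-hard} if all problems in \APX{}
have $AP$-reductions to it, and \emph{\APX-complete} if it also lies in \APX.
Since $AP$-reductions compose, one reduction from the following problem proves
\APX-hardness.

\begin{theorem}[Alimonti and Kann~\cite{AK}]\label{thm:maxcut}
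\textsc{Max Cut}, the problem of splitting the vertices of a graph into two
parts so that as many edges as possible join different parts, is \APX-complete
on simple graphs of maximum degree at most three.
\end{theorem}

The next lemma is standard.

\begin{lemma}\label{lem:apx}
For every $\F$, the problem $\MCSP{\F}$ is in \APX.
\end{lemma}

\begin{proof}
Let $m$ be the largest arity in $\F$. A uniformly random assignment satisfies
each satisfiable constraint with probability at least $|D|^{-m}$, so its
expected value is at least $|D|^{-m}\Opt(\I)$. Fix the variables one at a time,
never decreasing the conditional expectation, which is computable in polynomial
time.
\end{proof}

\section{Reduction techniques}\label{sec:red}

A \emph{slice} of $\F$ is a function $M(x,y)$ obtained from a predicate in $\F$
by putting $x$ in one argument position, $y$ in another, and constants in all
the rest. The set $\Sl$ of slices is finite, and with $M$ it contains the
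transpose $M^t(x,y)=M(y,x)$. A \emph{pair} is an element $p=(p_0,p_1)$ of $D^2$
with $p_0\ne p_1$, and its \emph{reverse} is $\bar p=(p_1,p_0)$. For a slice
$M$ and pairs $p,q$, put
\[
\Delta_M(p,q)=M(p_0,q_0)+M(p_1,q_1)-M(p_0,q_1)-M(p_1,q_0).
\]
Directly from this formula,
\begin{equation}\label{eq:sym}
\Delta_M(\bar p,q)=\Delta_M(p,\bar q)=-\Delta_M(p,q),
\qquad
\Delta_{M^t}(q,p)=\Delta_M(p,q).
\end{equation}

\begin{definition}[pair graph]
The vertices of the graph $\Gamma_\F$ are the pairs. Pairs $p$ and $q$,
possibly equal, are adjacent if $\Delta_M(p,q)>0$ for some $M\in\Sl$.
\end{definition}

By~\eqref{eq:sym}, the graph $\Gamma_\F$ is undirected, and $p\mapsto\bar p$ is
an automorphism of it.

\begin{example}
Let $D=\{0,1,2\}$, and let $\F$ consist of the three predicates $M_d=[x=y=d]$,
an example taken from~\cite{DJKK}. The slices $M_0,M_2,M_1$, in this order,
show that $(0,1),(0,2),(1,2),(1,0)$ is a path in $\Gamma_\F$. It joins a pair
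to its reverse.
\end{example}

Think of a pair $p$ as a way to store a bit, with $p_s$ standing for
$s\in\{0,1\}$. An edge of $\Gamma_\F$ lets us reward two stored bits for being
equal.

\begin{lemma}\label{lem:link}
Let $p$ and $q$ be adjacent in $\Gamma_\F$. There are a list of constraints
over $\F\cup\C_D$ on distinct variables $x,y,z_1,\dots,z_n$ (with $n\ge0$),
elements $d_1,\dots,d_n\in D$ and an integer $K$ such that:
\begin{enumerate}
\item[(a)] the list consists of one or two copies of a non-unary constraint
without repeated variables, at most one constraint $x=p_s$, and at most one
constraint $y=q_t$;
\item[(b)] for all $s,t\in\{0,1\}$, the assignment $x=p_s$, $y=q_t$,
$z_1=d_1,\dots,z_n=d_n$ satisfies exactly $K+[s=t]$ constraints of the list.
\end{enumerate}
We call such a list a \emph{link} from $p$ to $q$ on $x,y$.
\end{lemma}

\begin{proof}
Choose a slice $M$ with $\Delta_M(p,q)>0$. Up to the order of the arguments,
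$M(x,y)=f(x,y,d_1,\dots,d_n)$ with $f\in\F$. The non-unary constraint is
$f(x,y,z_1,\dots,z_n)$, and under the assignment in (b) it has value
$M(p_s,q_t)$. As a $2\times2$ matrix in $s$ and $t$, this function has more
ones on the diagonal than off it, so it is one of
\[
[s=t],\qquad [s=t=0],\qquad [s\le t],\qquad [s=t=1],\qquad [s\ge t].
\]
In the first case, one copy of the constraint is a link. In the next two cases,
take two copies and the two fixed-value constraints indicated by
\begin{align*}
2\,[s=t=0]+[s=1]+[t=1]&=1+[s=t],\\
2\,[s\le t]+[s=1]+[t=0]&=2+[s=t].
\end{align*}
The last two cases follow from these by exchanging the bits $0$ and $1$.
\end{proof}

Along a path from a pair to its reverse, the links pass a bit to a variable
that stores it the opposite way round. This is how we encode an edge of a cut.

\begin{proposition}\label{prop:hard}
If a path in $\Gamma_\F$ joins some pair to its reverse, then
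$\MCSP{\F\cup\C_D}-21$ is \APX-hard.
\end{proposition}

\begin{proof}
Fix such a path $p^0,p^1,\dots,p^\ell$, with $p^0=(a,b)$ and $p^\ell=(b,a)$,
and fix a link from $p^{i-1}$ to $p^i$ for each $i$. We reduce from the problem
in Theorem~\ref{thm:maxcut}. Let $G=(V,E)$ be an instance, without loss of
generality with no isolated vertices, and let $\Opt(G)$ be the size of its
largest cut.

\smallskip\noindent\emph{The instance $\I$.}
Each variable $x$ will have a set $L(x)$ of one or two intended values. For
every $v\in V$, take a variable $x_v$ with $L(x_v)=\{a,b\}$. For every edge
$uv$, with its ends named in either order, put $y_0=x_u$ and $y_\ell=x_v$, and
take new variables $y_1,\dots,y_{\ell-1}$ with $L(y_i)=\{p^i_0,p^i_1\}$. For
$1\le i\le\ell$, place the link from $p^{i-1}$ to $p^i$ on $y_{i-1},y_i$, using
new variables $z_j$ with $L(z_j)=\{d_j\}$. Finally, for every variable $x$ and
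every $d\in L(x)$, add six copies of the constraint $x=d$.

A variable belongs to at most three links. Hence it occurs at most $6$ times in
non-unary constraints, at most $3$ times in the unary constraints of links, and
at most $12$ times in the final step: at most $21$ times in all. Also, $\I$ has
at most $c|E|$ constraints, where $c$ does not depend on $G$.

\smallskip\noindent\emph{Its value.}
Call an assignment \emph{proper} if each variable $x$ takes a value in $L(x)$.
A variable $x$ with a value outside $L(x)$ satisfies none of its unary
constraints. Moving it into $L(x)$ gains at least six unary constraints and
loses at most six others. So every assignment can be made proper, in polynomial
time, without decreasing its value.

A proper assignment $\varphi$ defines a cut of $G$, according to whether
$\varphi(x_v)$ is $a$ or $b$. It satisfies exactly six constraints of the final
step per variable. On an edge $uv$, write $\varphi(y_i)=p^i_{s_i}$ for
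$0\le i\le\ell$. Since $p^\ell$ is the reverse of $p^0$, the edge is cut
exactly when $s_0=s_\ell$. By Lemma~\ref{lem:link}, the links on this edge
contribute a constant plus
\[
\sum_{i=1}^{\ell}[s_{i-1}=s_i]\;\le\;\ell-1+[uv\text{ is cut}].
\]
Equality holds if we give the new variables the bits
$s_1=\dots=s_{\ell-1}=s_0$. Thus there is a number $W$, depending only on $\I$,
such that every proper $\varphi$ defines a cut of size at least
$\val(\varphi)-W$, and every cut of size $k$ comes from a proper assignment of
value $W+k$. In particular, $\Opt(\I)=W+\Opt(G)$.

\smallskip\noindent\emph{Recovering a cut.}
Given an $r$-approximate solution $\varphi$ of $\I$, make it proper. Output the
larger of its cut and a greedily built cut with at least $|E|/2$ edges. If the
output has size $k$, then
\[
\Opt(G)-k\le\Opt(\I)-\val(\varphi)\le(r-1)\val(\varphi)\le(r-1)\,c|E|
\le 2c(r-1)k .
\]
This is an $AP$-reduction with $\alpha=2c$.
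\end{proof}

\section{Supermodularity and Monge properties}\label{sec:supermod}

\subsection{Basics of supermodularity}

A \emph{chain} on $D$ is a linear order of $D$. Given a chain, we write
$\va\sqcap\vb$ and $\va\sqcup\vb$ for the coordinatewise minimum and maximum of
two tuples, and we call a pair $p$ \emph{increasing} if $p_0<p_1$.

\begin{definition}[supermodularity]
The set $\F$ is \emph{supermodular} on a chain if every $f\in\F$ satisfies
$f(\va)+f(\vb)\le f(\va\sqcap\vb)+f(\va\sqcup\vb)$ for all tuples $\va,\vb$.
\end{definition}

Unary predicates satisfy this with equality on every chain. The following
criterion goes back to Topkis~\cite{Topkis}. In the language of~\cite{BKR}, it
says that every slice must be an inverse Monge matrix.

\begin{lemma}\label{lem:slices}
The set $\F$ is supermodular on a given chain if and only if
$\Delta_M(p,q)\ge0$ for all $M\in\Sl$ and all increasing pairs $p,q$.
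\end{lemma}

\begin{proof}
Each inequality $\Delta_M(p,q)\ge0$ is an instance of the definition, with
tuples that differ in two positions. For the converse, take $f\in\F$ and tuples
$\va,\vb$. Let $i_1,\dots,i_m$ be the positions where $\va$ is larger, and
$j_1,\dots,j_n$ those where $\vb$ is larger. Let $g(s,t)$ be the value of $f$
on the tuple obtained from $\va\sqcap\vb$ by raising positions $i_1,\dots,i_s$
to their values in $\va$ and positions $j_1,\dots,j_t$ to their values in
$\vb$. Then $f(\va\sqcap\vb)+f(\va\sqcup\vb)-f(\va)-f(\vb)$ equals
$g(0,0)+g(m,n)-g(m,0)-g(0,n)$, which is the telescoping sum
\[
\sum_{s=1}^m\sum_{t=1}^n\bigl(g(s-1,t-1)+g(s,t)-g(s-1,t)-g(s,t-1)\bigr).
\]
Every term is $\Delta_M(p,q)$ for a slice $M$ and the increasing pairs
$p=(b_{i_s},a_{i_s})$ and $q=(a_{j_t},b_{j_t})$.
\end{proof}

\subsection{Supermodularity and \textsc{Max CSP}}

The tractable half of the classification was proved in~\cite{CCJK} by
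submodular function minimization, and it is quoted from there in~\cite{DJKK}.
We give the known alternative by linear programming (compare~\cite{KTZ}), whose
core is the rearrangement inequality of Lorentz~\cite{Lorentz}.

\begin{theorem}[\cite{CCJK}]\label{thm:easy}
If $\F$ is supermodular on some chain, then weighted $\MCSP{\F}$ is in \PO.
\end{theorem}

\begin{proof}
Identify the chain with $0<1<\dots<|D|-1$. Consider the linear program whose
unknowns are a probability distribution $\mu_x$ on $D$ for each variable $x$,
and a probability distribution $\lambda_i$ on the argument tuples of $f_i$ for
each constraint $f_i(\vx_i)$. It requires the $j$th marginal of $\lambda_i$ to
be $\mu_x$ whenever $x$ is the $j$th entry of $\vx_i$, and it maximizes
$\sum_i\varrho_i\,\mathbb{E}_{\lambda_i}f_i$. Point masses show that its
optimum is at least $\Opt(\I)$. It has polynomial size, so we can find an
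optimal solution in polynomial time~\cite{Khachiyan}. For $\theta\in(0,1]$, let
$\varphi_\theta(x)$ be the least $d$ with $\mu_x(\{0,\dots,d\})\ge\theta$.

Fix $i$. The distributions that have the same marginals as $\lambda_i$, and
give $f_i$ at least the same expectation, form a non-empty compact set. Choose
$\lambda$ in this set to maximize the expected square of the sum of the
coordinates. Suppose its support contained coordinatewise incomparable tuples
$\va,\vb$. Moving a little mass from $\va$ to $\va\sqcap\vb$, and the same mass
from $\vb$ to $\va\sqcup\vb$, would preserve the marginals. It would not
decrease the expectation of $f_i$, by supermodularity, and it would increase
the expected square, by strict convexity. This contradicts the choice of
$\lambda$, so the support is a sequence $\va^1\le\dots\le\va^n$.

Divide $(0,1]$ into consecutive left-open intervals of lengths
$\lambda(\va^1),\dots,\lambda(\va^n)$. By the marginal conditions,
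$\varphi_\theta(\vx_i)=\va^t$ for $\theta$ in the $t$th interval. So for
uniformly random $\theta$, the expectation of $f_i(\varphi_\theta(\vx_i))$ is
$\mathbb{E}_\lambda f_i\ge\mathbb{E}_{\lambda_i}f_i$. Summing with the weights
$\varrho_i$ shows that the average value of $\varphi_\theta$ is at least
$\Opt(\I)$, so some $\varphi_\theta$ is optimal. To find it, try for $\theta$
each positive number of the form $\mu_x(\{0,\dots,d\})$; rounding $\theta$ up
to the nearest such number does not change $\varphi_\theta$.
\end{proof}

\section{Main result}\label{sec:main}

It remains to show that a path as in Proposition~\ref{prop:hard} is the only
obstacle to supermodularity.

\begin{lemma}\label{lem:order}
If no path in $\Gamma_\F$ joins a pair to its reverse, then $\F$ is
supermodular on some chain.
\end{lemma}

\begin{proof}
Reversal permutes the connected components of $\Gamma_\F$, and by assumption it
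fixes none of them. From every two components that it exchanges, choose one,
and let $T$ be the union of the chosen components. Then $T$ contains exactly
one of $p$ and $\bar p$ for every pair $p$. Moreover,
\begin{equation}\label{eq:T}
\Delta_M(p,q)\ge0\qquad\text{for all $M\in\Sl$ and $p,q\in T$},
\end{equation}
since otherwise $p\in T$ would be adjacent to $\bar q\notin T$. For $d\in D$,
define
\begin{equation}\label{eq:phi}
\Phi(d)=\sum_{M\in\Sl}\;\sum_{q\in T}\bigl(M(d,q_1)-M(d,q_0)\bigr),
\end{equation}
and order $D$ so that $\Phi$ is non-decreasing, breaking ties arbitrarily.

Suppose that $p$ is increasing but $p\notin T$. Then
\[
0\le\Phi(p_1)-\Phi(p_0)=\sum_{M\in\Sl}\;\sum_{q\in T}\Delta_M(p,q).
\]
Since $\bar p\in T$, every term on the right is at most $0$, by~\eqref{eq:T}
and~\eqref{eq:sym}. So every term is $0$. By~\eqref{eq:sym} again,
$\Delta_M(p,q)=\Delta_M(q,p)=0$ for all slices $M$ and all pairs $q$.

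Now take any two increasing pairs $p,q$ and any slice $M$. If both pairs lie in
$T$, then $\Delta_M(p,q)\ge0$ by~\eqref{eq:T}. If one of them does not, then
$\Delta_M(p,q)=0$ by the previous paragraph. By Lemma~\ref{lem:slices}, $\F$ is
supermodular on this chain.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\F$ be a finite set of predicates on a finite set $D$. When some chain on
$D$ makes $\F$ supermodular, weighted $\MCSP{\F\cup\C_D}$ is in \PO. When no
chain does, $\MCSP{\F\cup\C_D}-21$ is \APX-complete.
\end{theorem}

\begin{proof}
In the first case $\F\cup\C_D$ is supermodular on the same chain, and
Theorem~\ref{thm:easy} applies. In the second case, Lemma~\ref{lem:order} gives
a path in $\Gamma_\F$ from a pair to its reverse. The problem is then \APX-hard
by Proposition~\ref{prop:hard}, and it lies in \APX{} by Lemma~\ref{lem:apx}.
\end{proof}

\section{Application to recognizing the tractable cases}\label{sec:app}

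The proof also decides which case of the theorem holds, even when the domain is
part of the input.

\begin{corollary}
The set $\F$ is supermodular on some chain if and only if no pair lies in the
same component of $\Gamma_\F$ as its reverse. Given $D$ and the tables of
values of the predicates in $\F$, one can test this condition, and find a chain
when there is one, in polynomial time.
\end{corollary}

\begin{proof}
One direction is Lemma~\ref{lem:order}. If $\F$ is supermodular on a chain,
then by Lemma~\ref{lem:slices} and~\eqref{eq:sym} no edge joins an increasing
pair to the reverse of an increasing pair, and so no path does. A predicate of
arity $m$ has a table of size $|D|^m$ and at most $m^2|D|^{m-2}$ slices. Hence
$\Gamma_\F$, its components and $\Phi$ can all be computed in polynomial time.
\end{proof}

For example, let $h$ be the adjacency predicate of a digraph $H$ with vertex
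set $D$. Then $\MCSP{\{h\}\cup\C_D}$ is the optimization version of
\textsc{List $H$-coloring} discussed in~\cite{DJKK}, with the scores of the
listed vertices written as fixed-value constraints. The only slices are $h$ and
$h^t$, so one search of a graph with fewer than $|D|^2$ vertices classifies
this problem, in time $O(|D|^4)$.

\begin{thebibliography}{99}

\bibitem{AK} P.~Alimonti and V.~Kann. Some APX-completeness results for cubic
graphs. \emph{Theoret. Comput. Sci.} 237:123--134, 2000.

\bibitem{Ausiello} G.~Ausiello, P.~Crescenzi, G.~Gambosi, V.~Kann,
A.~Marchetti-Spaccamela and M.~Protasi. \emph{Complexity and Approximation}.
Springer, 1999.

\bibitem{BKR} R.~E.~Burkard, B.~Klinz and R.~Rudolf. Perspectives of Monge
properties in optimization. \emph{Discrete Appl. Math.} 70:95--161, 1996.

\bibitem{CCJK} D.~Cohen, M.~Cooper, P.~Jeavons and A.~Krokhin. Supermodular
functions and the complexity of Max CSP. \emph{Discrete Appl. Math.}
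149:53--72, 2005.

\bibitem{Creignou} N.~Creignou. A dichotomy theorem for maximum generalized
satisfiability problems. \emph{J. Comput. System Sci.} 51:511--522, 1995.

\bibitem{CKS} N.~Creignou, S.~Khanna and M.~Sudan. \emph{Complexity
Classifications of Boolean Constraint Satisfaction Problems}. SIAM, 2001.

\bibitem{DJKK} V.~Deineko, P.~Jonsson, M.~Klasson and A.~Krokhin. The
approximability of Max CSP with fixed-value constraints. \emph{J. ACM} 55(4),
2008. arXiv:cs/0602075.

\bibitem{GMOPRZ} J.~Greilhuber, D.~Marx, G.~Osipov, M.~Piecyk,
P.~Rz\c{a}\.zewski and S.~\v{Z}ivn\'y. Tight algorithms for conservative
finite-valued CSPs parameterized by treewidth. arXiv:2611.16729, 2026.

\bibitem{JKK} P.~Jonsson, M.~Klasson and A.~Krokhin. The approximability of
three-valued Max CSP. \emph{SIAM J. Comput.} 35:1329--1349, 2006.

\bibitem{JKT} P.~Jonsson, F.~Kuivinen and J.~Thapper. Min CSP on four elements:
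moving beyond submodularity. In \emph{Proc. CP 2011}. arXiv:1102.2880.

\bibitem{Khachiyan} L.~G.~Khachiyan. A polynomial algorithm in linear
programming. \emph{Soviet Math. Dokl.} 20:191--194, 1979.

\bibitem{Kolmogorov} V.~Kolmogorov. The power of linear programming for valued
CSPs: a constructive characterization. arXiv:1207.7213, 2012.

\bibitem{KTZ} V.~Kolmogorov, J.~Thapper and S.~\v{Z}ivn\'y. The power of linear
programming for general-valued CSPs. \emph{SIAM J. Comput.} 44:1--36, 2015.
arXiv:1311.4219.

\bibitem{KZfin} V.~Kolmogorov and S.~\v{Z}ivn\'y. The complexity of
conservative finite-valued CSPs. arXiv:1008.1555, 2010.

\bibitem{KZ} V.~Kolmogorov and S.~\v{Z}ivn\'y. The complexity of conservative
valued CSPs. \emph{J. ACM} 60(2), 2013. arXiv:1110.2809.

\bibitem{Lorentz} G.~G.~Lorentz. An inequality for rearrangements. \emph{Amer.
Math. Monthly} 60:176--179, 1953.

\bibitem{Schlesinger} D.~Schlesinger. Exact solution of permuted submodular
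MinSum problems. In \emph{Proc. EMMCVPR 2007}.

\bibitem{Takhanov} R.~Takhanov. A dichotomy theorem for the general minimum
cost homomorphism problem. In \emph{Proc. STACS 2010}.

\bibitem{TZ} J.~Thapper and S.~\v{Z}ivn\'y. The complexity of finite-valued
CSPs. \emph{J. ACM} 63(4), 2016. arXiv:1210.2987.

\bibitem{Topkis} D.~M.~Topkis. Minimizing a submodular function on a lattice.
\emph{Oper. Res.} 26:305--321, 1978.

\end{thebibliography}

\end{document}
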